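\documentclass[amsmath,aps]{revtex4}
\usepackage{amssymb}
\usepackage{hyperref}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Finite-amplitude stability of the extended family of generalized Chaplygin gas models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The extended family of generalized Chaplygin gas models is a class of k-essence theories with two exponents, $\alpha$ and $\beta$, which is linearly stable whenever $\beta>1/2$. Here, we determine the nonlinear counterpart of this criterion for plane-symmetric perturbations, with full gravitational backreaction and allowing for weak solutions of arbitrary roughness. We prove that the homogeneous universe is stable on a finite time interval, against uniformly small perturbations of all wavelengths, if and only if $\alpha=\beta=1$. In every other model, a small perturbation of amplitude $\delta$ and period $\ell$, with $\delta$ large compared with $\ell$ in Hubble units, has no weak solution which stays near the background for a time $7\ell/(|\G|c_s\delta)$. Here $c_s$ is the sound speed and $\G$ is an explicit function of the density with at most one zero, which is excluded. The bound holds for every profile and is optimal up to a constant factor. For $\beta>1$ and late enough epochs, a bound of the same form holds for solutions with any prescribed bounds on the density contrast and Lorentz factor. Hence, in contrast with a perfect fluid, the self-gravitating scalar field cannot be continued by letting shocks form. We also classify, for $\beta\ge1$ and without symmetry assumptions, the discontinuities allowed by the junction conditions.
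\end{abstract}
\maketitle

\section{\label{sec:intro}Introduction}

The accelerated expansion of the universe \cite{Riess,Perlmutter} and the growth of its large scale structure are attributed, in the $\Lambda$CDM model, to two unrelated dark components. Unified models assign both roles to a single fluid. The best known examples are the Chaplygin gas \cite{Kamenshchik} and the generalized Chaplygin gas (GCG) \cite{Bento}, with pressure $p\propto-\rho^{-\alpha}$. Linear perturbation theory constrains them severely \cite{Sandvik}, and much of their remaining interest rests on their nonlinear behavior \cite{ABL}.

Ferreira and Avelino \cite{FA} embedded the two scalar field Lagrangians associated with the GCG in a family with a second exponent $\beta$. They found that the squared sound speed is positive for $\beta>1/2$ and at most unity for $\beta\geq1$, whatever the value of $\alpha$. Beyond linear order, the Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) solution of the GCG with small enough $\alpha$ is stable against perturbations whose derivatives are also small \cite{LW,LiuWei}. Fluids with $c_s^2>1/3$ are instead subject to an instability at asymptotically late times \cite{Oliynyk,Marshall}.

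Steep perturbations raise a different problem. In flat spacetime, plane k-essence waves form caustics \cite{Babichev}, except in a few theories, of which Born-Infeld is the main example \cite{MNW,dRM} (see also \cite{BGRV}). With gravity included, Rendall and St\aa hl \cite{RS} proved that smooth plane-symmetric solutions break down for a class of fluids obeying the strong energy condition. These results concern smooth solutions, and say nothing about what follows the breakdown. A self-gravitating fluid can go on evolving as a weak solution with shocks \cite{BLSS}, and the same treatment has been advocated for k-essence \cite{Bezares}. Babichev \cite{Babichev} pointed out that any such prescription must be reconciled with energy-momentum conservation. Studying isolated shocks does not settle the matter, since weak solutions need not be piecewise smooth. Even in one space dimension, nonlinear wave equations may have infinitely many weak solutions which conserve energy \cite{psystem}.

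Here we show that, in plane symmetry and near the FLRW solution, no weak continuation exists beyond a fixed multiple of the wave-breaking time. This yields a necessary and sufficient condition for stability at finite amplitude, $\alpha=\beta=1$, in place of the linear condition $\beta>1/2$. The Einstein equations force a weak solution to conserve energy and momentum in addition to obeying the scalar field equation. From these laws we build a bounded functional whose rate of change has a fixed sign and cannot decay. The combination of conservation laws is modeled on the one used by DiPerna \cite{DiPerna} to exclude small oscillations in weak limits of one-dimensional elasticity. It is made quantitative with an interaction identity of the type used in \cite{GP}, and the link between the absence of oscillations and the decay of periodic waves goes back to \cite{CF}. What is new is the resulting bound on the lifespan of all weak solutions, its validity with gravity, and the stability criterion.

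The paper is organized as follows. In Sec.~\ref{sec:model} we compute the nonlinearity coefficient of the family and classify its discontinuities. In Sec.~\ref{sec:plane} we define plane-symmetric weak solutions and derive their balance laws. In Sec.~\ref{sec:life} we bound their lifespan. In Sec.~\ref{sec:stab} we show that the bound is optimal and obtain the stability criterion. We conclude in Sec.~\ref{sec:conc}.

We set $8\pi G=c=1$ and use the signature $(-,+,+,+)$. The subscripts $t$, $x$, $u$ and $r$ denote partial derivatives. It is assumed throughout that $\alpha>0$ and $\beta>1/2$.

\section{\label{sec:model}Nonlinearity of the extended family}

Consider the Lagrangian of \cite{FA},
\be\label{L}
\mathcal L=p(\mu)=-\rho_\Lambda\left(1-\mu^{2\beta}\right)^{\frac{\alpha}{1+\alpha}}\,,\qquad \mu^2=2X=-\nabla\phi\cdot\nabla\phi\,,\qquad 0<\mu<1\,.
\ee
The charge density, energy density and sound speed are given by $n=dp/d\mu$, $\rho=\mu n-p$ and $c_s^2=d\ln\mu/d\ln n$. The field equations are the Einstein equations with source $T$, together with the scalar field equation:
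\be\label{field}
T=\frac n\mu\nabla\phi\otimes\nabla\phi+p\,g\,,\qquad \nabla\cdot\left(\frac n\mu\nabla\phi\right)=0\,.
\ee
Differentiating Eq.~\eqref{L} one finds
\be
c_s^{-2}=2\beta-1+\zeta\,,\qquad \zeta=\frac{2\beta}{1+\alpha}\,\frac{\mu^{2\beta}}{1-\mu^{2\beta}}\,,\qquad \frac{d\zeta}{d\ln\mu}=2\beta\zeta+(1+\alpha)\zeta^2\,,
\ee
with $\zeta$ increasing from $0$ to $\infty$ as $\rho$ increases from $\rho_\Lambda$ to $\infty$.

The steepening of sound waves is measured by
\be\label{Gdef}
\G=1-c_s^2+\kappa\,,\qquad \kappa=\frac{d\ln c_s}{d\ln n}=-\frac{c_s^4}{2}\frac{d\zeta}{d\ln\mu}\,.
\ee
For the present family this reads
\be\label{G}
\G=c_s^4\left[(\beta-1)(4\beta-2+3\zeta)+\frac{1-\alpha}{2}\,\zeta^2\right]\,.
\ee
Hence, $\G$ vanishes identically only in the Born-Infeld case $\alpha=\beta=1$. If $(\alpha-1)(\beta-1)>0$ it changes sign at exactly one density $\rho_c$. In all other cases it has no zeros. These include the two Lagrangians which motivated the family, $\beta=1$ and $\beta=(1+\alpha)/(2\alpha)$, for every $\alpha\neq1$.

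\subsection{Discontinuities}

Suppose that $\phi$ is continuous across a hypersurface with normal $\xi$, while its gradient jumps by $[\nabla\phi]=s\xi\neq0$. If the metric has bounded second derivatives, the contracted Bianchi identity holds in the sense of distributions, as is seen by mollifying the metric. Thus $T\cdot\xi$ is continuous. Writing $\Upsilon=\mu/n$, the scalar field equation implies that $I=\xi\cdot\nabla\phi/\Upsilon$ is also continuous. Since $T\cdot\xi=I\nabla\phi+p\,\xi$, the junction conditions are
\be\label{jump}
Is+[p]=0\,,\qquad s\,\xi\cdot\xi=I[\Upsilon]\,.
\ee
If $[p]=0$, then $\xi$ would be null and orthogonal to the timelike vector $\nabla\phi$, which is impossible. So the two sides, labeled by $\pm$, have different pressures.

It follows from Eq.~\eqref{jump} that $[\mu^2]=-sI(\Upsilon_++\Upsilon_-)=(\Upsilon_++\Upsilon_-)[p]$. This is the Taub adiabat \cite{Taub,Thorne}, with no entropy jump available to satisfy it. Because $d\mu^2=2\Upsilon dp$, it states that the trapezoidal rule is exact for $\Upsilon(p)$, that is,
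\be\label{trap}
\int_{p_-}^{p_+}(p-p_-)(p_+-p)\frac{d^2\Upsilon}{dp^2}\,dp=0\,,\qquad\text{with}\quad \frac{d\Upsilon}{dp}=\frac{1-c_s^{-2}}{n^2}\,,\quad \frac{d^2\Upsilon}{dp^2}=\frac{2\G}{c_s^4\mu n^3}\,.
\ee

Conversely, let $\beta\geq1$, so that $d\Upsilon/dp<0$, and let $p_+\neq p_-$ satisfy Eq.~\eqref{trap}. Take a unit spacelike $\xi$, $I^2=-[p]/[\Upsilon]$, and $\nabla\phi_\pm=I\Upsilon_\pm\xi+q$. Here $q$ is orthogonal to $\xi$ and $-q\cdot q=\mu_\pm^2+I^2\Upsilon_\pm^2$, a value which is the same on both sides by the Taub adiabat. Then Eq.~\eqref{jump} holds. If $\G$ changes sign at the pressure $p_c$, the integral in Eq.~\eqref{trap} has opposite signs for the pairs $(p_1,p_c)$ and $(p_c,p_2)$ whenever $p_1<p_c<p_2$. It therefore vanishes for an intermediate pair.

Hence, \emph{if $(\alpha-1)(\beta-1)\leq0$ and $(\alpha,\beta)\neq(1,1)$, no discontinuity of any strength is allowed. If $\alpha=\beta=1$ the junction conditions can be satisfied for any two densities. If $\alpha>1$ and $\beta>1$ they have solutions, all of which join densities on opposite sides of $\rho_c$.} In the following we shall drop the assumption of piecewise smoothness.

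\section{\label{sec:plane}Plane-symmetric perturbations}

\subsection{Weak solutions}

Consider the plane-symmetric line element in areal time,
\be
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dx^2+t^2(dy^2+dz^2)\,,
\ee
where $\nu$, $\lambda$ and $\phi$ are functions of $t\geq1$ and $x$, with unit period in $x$. With $e_0=e^{-\nu}\partial_t$ and $e_1=e^{-\lambda}\partial_x$, define
\be
a=e_0\phi>0\,,\qquad b=e_1\phi\,,\qquad \Pi=\frac{na}{\mu}\,,\qquad \Sigma=\frac{nb}{\mu}\,,
\ee
so that $\mu^2=a^2-b^2$. The energy density, momentum density and longitudinal stress are
\be
E=\Pi a-p\,,\qquad j=-\Pi b=-\Sigma a\,,\qquad S=\Sigma b+p\,,
\ee
and they satisfy $dE=a\,d\Pi+\Sigma\,db$. In terms of $H_T=e^{-\nu}/t$, $H_L=e_0\lambda$ and $\omega=e_1\nu$, the Einstein equations are \cite{Rein}
\begin{gather}
H_T^2+2H_TH_L=E\,,\qquad 2e_0H_T+3H_T^2=-S\,,\qquad 2e_1H_T=-2H_T\,\omega=j\,,\label{E1}\\
\partial_x(e^{\nu-\lambda}\nu_x)-\partial_t(e^{\lambda-\nu}\lambda_t)-t^{-1}\partial_te^{\lambda-\nu}=e^{\lambda+\nu}p\,.\label{E2}
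\end{gather}
Initial data at $t=1$ consist of $\lambda$, $H_T>0$, $\phi$ and $a$, subject only to the constraint $2e_1H_T=j$.

We call \emph{weak solution} any triple $(\nu,\lambda,\phi)$ with the following properties. The functions $\nu$ and $\phi$ are Lipschitz, $\lambda$ and $\lambda_t$ are bounded, and $\mu$ stays in a compact subset of $(0,1)$. Eq.~\eqref{E1} holds almost everywhere, while Eq.~\eqref{E2} and the scalar field equation hold in the sense of distributions. The data are attained in $L^2$ as $t\to1$. No entropy condition is imposed, and $a$ and $b$ need not be more than bounded measurable functions. Statements about them are understood to hold almost everywhere.

In the flat FLRW solution $t$ is the scale factor, $n\propto t^{-3}$, $a=\mu_F(t)$, $b=0$ and $H_T=H_F(t)$, the Hubble rate. Its values at $t=1$ carry the subscript $0$, and this epoch is arbitrary. We measure the distance to it by
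\be\label{dist}
d(t)=\sup_x\left(|a-\mu_F|+|b|+|H_T-H_F|\right)\,.
\ee

Let us write $\D(\eta,f)=s$ for the distributional identity $\partial_t(e^\lambda\eta)-\partial_x(e^\nu f)=e^{\lambda+\nu}s$. For example, $\D(1,0)=H_L$ and $\D(0,1)=-\omega$. Setting $\Xi=2H_T+H_L$, every weak solution obeys
\be\label{laws}
\begin{aligned}
\D(b,a)&=0\,,&\qquad \D(E,-j)&=-2H_T(E+p)-H_LS-\omega j\,,\\
\D(\Pi,\Sigma)&=-2H_T\Pi\,,& \D(-j,S)&=\Xi j+\omega E\,.
\end{aligned}
\ee
The laws on the left are the identity $\phi_{xt}=\phi_{tx}$ and the scalar field equation. To obtain the other two, note that Eq.~\eqref{E1} gives $\partial_t(te^{-2\nu})=-t^2S$ and $\partial_x(te^{-2\nu})=t^2e^{\lambda-\nu}j$, and may be used to eliminate $\nu_x$, $\nu_t$ and $\lambda_t$ from Eq.~\eqref{E2}. Therefore
\be
\partial_t(t^2e^{\lambda-\nu}j)+\partial_x(t^2S)=0\,,\qquad
\partial_t(te^{\lambda+\nu}E)+t\,\partial_x(e^{2\nu}j)=-e^{\lambda+\nu}\left(2p+\frac{E-S}{2}\right)\,.
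\ee
Multiplying these by the Lipschitz functions $e^\nu/t^2$ and $e^{-\nu}/t$, respectively, and using Eq.~\eqref{E1} again, one arrives at the momentum and energy laws in Eq.~\eqref{laws}.

\subsection{Fluctuations about the mean state}

The proper period is $\ell(t)=\int_0^1e^\lambda dx$, with $\ell_0=\ell(1)$, and averages are defined by $\av f=\ell^{-1}\int_0^1fe^\lambda dx$. A bar denotes a quantity evaluated in the state at rest with charge density $\bar n(t)=\av\Pi$. Charge conservation makes $t^2\ell\bar n$ constant, so that
\be
e_0\bar n=-\bar n(\Xi+\Theta)\,,\qquad \Theta=e^{-\nu}\left(\av{\lambda_t}-\lambda_t\right)\,.
\ee
Let $\varrho=\Pi-\bar n$ and $\hat E=E-\bar\mu\Pi+\bar p$. Using $d\bar p=\bar n\,d\bar\mu=\bar c_s^2\bar\mu\,d\bar n$, linear combinations of Eq.~\eqref{laws} give
\be\label{rel}
\begin{aligned}
\D(b,\,a-\bar\mu)&=\bar\mu\,\omega\,,\\
\D(\varrho,\,\Sigma)&=-2H_T\varrho+\bar n\Theta\,,\\
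\D\big(\hat E,\,(a-\bar\mu)\Sigma\big)&=-2H_T\hat E-H_L\Sigma b-\Xi\,(p-\bar p-\bar c_s^2\bar\mu\varrho)-\omega j+\bar c_s^2\bar\mu\,\Theta\varrho\,,\\
\D(b\varrho,\,S-\bar na+\bar\rho)&=-\Xi\,b\varrho+\bar n\Theta b+\omega(E-\bar\rho)\,.
\end{aligned}
\ee

It is convenient to use the dimensionless variables
\be
u=\frac{b}{\bar\mu\bar c_s}\,,\qquad r=\frac{\varrho}{\bar n}\,,\qquad F(u,r)=\frac{\hat E}{\bar\mu\bar n\bar c_s^2}\,.
\ee
To lowest order, $-u$ is the Mach number and $r$ is the contrast in the charge density. The function $F$ is even in $u$, with $F_r=(a-\bar\mu)/(\bar\mu\bar c_s^2)$ and $F_u=\Sigma/(\bar n\bar c_s)$. Expanding these two derivatives in $U=(u,r)$ one obtains
\be\label{F}
F=\frac{u^2+r^2}{2}+\frac{k_1}{3}r^3+k_2u^2r+O(|U|^4)\,,\qquad k_1=\bar\kappa-\frac{1-\bar c_s^2}{2}\,,\quad k_2=\frac{1-\bar c_s^2}{2}\,.
\ee
In particular, $k_1+k_2=\bar\kappa$ and $k_1+3k_2=\bar\G$. We define
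\be
\E(t)=\av F\,,\qquad D(t)=\av{|U|^2}^{1/2}\,,\qquad \delta=\sqrt{2\E(1)}\,.
\ee
The \emph{amplitude} $\delta$ reduces to the root mean square of $|U|$ for small data.

Until the end of Sec.~\ref{sec:life} we assume that $t$, $\ell$, $H_T$ and $1/H_T$ are bounded. We also assume that $(a,b)$ stays in a compact range on which $(b,\Pi)$ are smooth coordinates and $F$ is comparable with $|U|^2$. By Eq.~\eqref{F}, the last conditions hold whenever $d(t)$ is small. The constants in $O(\cdot)$ depend only on the model and on these bounds. They involve neither the derivatives of $U$ nor a lower bound on $\ell$.

Eq.~\eqref{E1} implies that $\omega=O(|U|)$ and that the spatial oscillation of $H_T$ is $O(\ell D)$. Since $\lambda_t=(E/H_T^2-1)/(2t)$, it follows that $\Theta=O(|U|+D)$. Moreover, $p-\bar p-\bar c_s^2\bar\mu\varrho=O(|U|^2)$. Dividing the four laws in Eq.~\eqref{rel} by the Lipschitz functions $\bar\mu\bar c_s$, $\bar n$, $\bar\mu\bar n\bar c_s^2$ and $\bar\mu\bar n\bar c_s$, respectively, one finds
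\be\label{norm}
\partial_t(e^\lambda\eta_i)-\partial_x(Vf_i)=e^\lambda s_i\,,\qquad V=\bar c_se^\nu=\av V+O(\ell D)\,,
\ee
where
\be\label{pairs}
\begin{aligned}
(\eta_1,f_1)&=(u,\,F_r)\,,&\qquad(\eta_3,f_3)&=(F,\,F_uF_r)\,,\\
(\eta_2,f_2)&=(r,\,F_u)\,,&(\eta_4,f_4)&=(ur,\,uF_u+rF_r-F)\,,
\end{aligned}
\ee
and
\be\label{sources}
s_1,\,s_2=O(|U|+D)\,,\qquad s_3,\,s_4=O(|U|^2+D^2)\,.
\ee
Three of the densities have zero mean,
\be\label{means}
\av u=\av r=\av{ur}=0\,,
\ee
because $b=e_1\phi$ and $j=2e_1H_T$ are derivatives of periodic functions.

Averaging Eq.~\eqref{norm} shows that $\av{\eta_i}$ is Lipschitz, with derivative $\av{s_i}-\av{\lambda_t}\av{\eta_i}$. For $i=3$ this derivative is $O(\E)$. Hence,
\be\label{energy}
\E(t)=\tfrac12\,\delta^2e^{O(t-1)}\,,\qquad \ell(t)=\ell_0\,e^{O(t-1)}\,.
\ee
The energy of the perturbation can change only on the expansion time scale, however rough the solution may be.

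\section{\label{sec:life}Lifespan of weak solutions}

In this section we shall show that Eq.~\eqref{energy} is incompatible with the steepening of short waves.

\subsection{A monotonic functional}

Define periodic potentials $\Phi_i$ by $\partial_x\Phi_i=e^\lambda(\eta_i-\av{\eta_i})$ and $\av{\Phi_i}=0$. Let $\sigma_i=\av{|\eta_i|+|s_i|}$, which is $O(D)$ for $i=1,2$ and $O(D^2)$ for $i=3,4$. Clearly $\Phi_i=O(\ell\sigma_i)$. By Eq.~\eqref{norm},
\be
\partial_x(\partial_t\Phi_i-Vf_i)=e^\lambda\left(s_i-\av{s_i}-(\lambda_t-\av{\lambda_t})\av{\eta_i}\right)\,.
\ee
The right hand side is bounded and its $L^1$ norm is $O(\ell\sigma_i)$. In addition, $\av{\partial_t\Phi_i}=-\av{\lambda_t\Phi_i}=O(\ell\sigma_i)$. Thus $\Phi_i$ is Lipschitz and
\be
\partial_t\Phi_i=Vf_i-\av{Vf_i}+O(\ell\sigma_i)\,.
\ee

One may therefore use $\Phi_i$ as a test function in the $k$-th law. The quantity $M_{ik}=\av{\Phi_i\eta_k}$ is then Lipschitz in $t$, with
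\be
\frac{dM_{ik}}{dt}=\av{Vf_i\,;\eta_k}-\av{\eta_i\,;Vf_k}+O(\ell\sigma_i\sigma_k)\,,
\ee
where $\av{f\,;h}=\av{fh}-\av f\av h$. All the $\eta_i$ and $f_i$ are $O(|U|)$, so replacing $V$ by $\av V$ produces an error $O(\ell D^3)$. This gives
\be\label{inter}
\frac{dM_{ik}}{dt}=-\av V\,W_{ik}+O(\ell\sigma_i\sigma_k+\ell D^3)\,,\qquad W_{ik}=\av{\eta_i\,;f_k}-\av{\eta_k\,;f_i}\,.
\ee

Let $Y=uF_u-F$ and $Z=rF_r-F$. Eqs.~\eqref{pairs} and \eqref{means} yield the exact expressions
\be\label{W}
\begin{aligned}
W_{12}&=\av{Y-Z}\,,&\qquad W_{13}&=\av{F_rY}+\E\av{F_r}\,,\\
W_{24}&=\av{rZ}\,,& W_{34}&=-\av{YZ}-\E\av{f_4}\,.
\end{aligned}
\ee
By Eq.~\eqref{F}, up to errors $O(\av{|U|^3})$,
\be\label{meanterms}
W_{12}=\av{u^2-r^2}\,,\qquad \av{f_4}=\E\,,\qquad \av{F_r}=k_1\av{r^2}+k_2\av{u^2}=\bar\kappa\,\E+\frac{k_2-k_1}{2}W_{12}\,.
\ee

Consider now the functional
\be\label{M}
\M=M_{13}+M_{24}+\bar\kappa M_{34}-\frac{k_2-k_1}{2}\,\E M_{12}\,.
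\ee
Its coefficients have been chosen so that, by Eq.~\eqref{meanterms}, the products of averages cancel in $d\M/dt$ up to $O(D^2\av{|U|^3})$. This remainder is $O(D\av{|U|^4})$, since $\av{|U|^3}\leq D\av{|U|^4}^{1/2}$ and $D^2\leq\av{|U|^4}^{1/2}$. The time derivatives of $\bar\kappa$, $k_2-k_1$ and $\E$ contribute $O(\ell D^4)$. One is left with
\be\label{virial}
\frac{d\M}{dt}=-\av V\av N+O\left(D\av{|U|^4}+\ell D^3\right)\,,\qquad N=F_rY+rZ-\bar\kappa\,YZ\,.
\ee

To expand $N$, note that
\be
Y=\frac{u^2-r^2}{2}+k_2u^2r-\frac{k_1}{3}r^3+O(|U|^4)\,,\qquad Z=\frac{r^2-u^2}{2}+\frac{2k_1}{3}r^3+O(|U|^4)\,,
\ee
and write $F_rY+rZ=r(Y+Z)+(F_r-r)Y$. Then
\begin{align}
N&=k_2u^2r^2+\frac{k_1}{3}r^4+(k_1r^2+k_2u^2)\frac{u^2-r^2}{2}+\frac{k_1+k_2}{4}(u^2-r^2)^2+O(|U|^5)\nonumber\\
&=\frac{\bar\G}{12}\left(r^4+3u^4\right)+O(|U|^5)\,.\label{N}
\end{align}
The leading term has a definite sign, and $r^4+3u^4\geq3|U|^4/4$.

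It remains to bound $\M$ itself. As a function of proper length, $\Phi_i$ is the convolution of $\eta_i$ with a sawtooth whose square has integral $\ell/12$. Hence $|\Phi_i|\leq\ell\av{\eta_i^2}^{1/2}/\sqrt{12}$, and
\be\label{Mbound}
|\M|\leq\frac{\ell}{\sqrt{12}}\left(\av{u^2}^{1/2}\E+\av{r^2}^{1/2}\frac{D^2}{2}\right)+O(\ell D^4)\,.
\ee

\subsection{\label{sec:small}Solutions close to the background}

Let $\G_0\neq0$ and $H_0\ell_0\leq\epsilon\delta$, with $\epsilon$ small. Suppose that a weak solution with $d(t)\leq\epsilon$ exists on $[1,1+\theta]$, where
\be\label{theta}
\theta=\frac{7H_0\ell_0}{|\G_0|\,c_{s0}\,\delta}\,.
\ee
Then $\theta$ and $U$ are $O(\epsilon)$. Up to factors $1+O(\epsilon)$, Eqs.~\eqref{F} and \eqref{energy} give $D^2=2\E=\delta^2$ and $\ell=\ell_0$, while $\bar\G=\G_0$ and $\av V=c_{s0}/H_0$.

The error in Eq.~\eqref{virial} is $O(\epsilon\av{|U|^4})$, because $\ell/D=O(\epsilon)$ and $D^4\leq\av{|U|^4}$. Eqs.~\eqref{virial}, \eqref{N} and \eqref{Mbound} therefore imply
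\be
-\mathrm{sgn}(\G_0)\frac{d\M}{dt}\geq\left[1-O(\epsilon)\right]\frac{|\G_0|c_{s0}}{16H_0}\,\delta^4\,,\qquad |\M|\leq\left[1+O(\epsilon)\right]\frac{\ell_0\delta^3}{2\sqrt6}\,.
\ee
Integrating the first inequality over the interval and comparing with the second, one obtains $7\leq[1+O(\epsilon)]\,16/\sqrt6$. This is false for small $\epsilon$, since $16/\sqrt6<6.54$.

Hence, \emph{for every epoch with $\G_0\neq0$ there is an $\epsilon_0>0$ with the following property. No data with $H_0\ell_0\leq\epsilon_0\delta$ have a weak solution satisfying $d(t)\leq\epsilon_0$ on $[1,1+\theta]$, with $\theta$ given by Eq.~\eqref{theta}.} The corresponding proper time is $7\ell_0/(|\G_0|c_{s0}\delta)$, up to a factor $1+O(\epsilon_0)$. The neighborhood $d\leq\epsilon_0$ is fixed, whereas the data may be arbitrarily close to the background and may have any profile.

The argument did not use the form of Eq.~\eqref{L}. It applies to any smooth $\mathcal L(X)$ at an epoch with positive $n$, $\rho$ and $c_s^2$. For the logarithmic Chaplygin gas of \cite{FA}, with $p=\mathcal A\ln(\rho/\rho_*)$ and $\mathcal A>0$, Eq.~\eqref{Gdef} gives $\G=(\rho-p-2\mathcal A)/(2\rho)$. The numerator is strictly convex in $\rho$, so the result holds for that model at all but at most two of the densities with $\rho+p>0$.

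\subsection{\label{sec:large}Large fluctuations at late times}

A weak solution might evade the previous result by developing large fluctuations in small regions. We now exclude this at late times for $\beta>1$. Fix $R>1$, let $\Gamma=a/\mu$ be the Lorentz factor, and consider the range
\be\label{range}
R^{-1}\leq n/n_0\leq R\,,\qquad \Gamma\leq R\,.
\ee
At fixed $b$ one has $\partial\Pi/\partial a=(n/\mu)[1+(c_s^{-2}-1)\Gamma^2]>0$, and $\Pi$ takes all positive values. So $(b,\Pi)$ are global coordinates. Furthermore, $\partial E/\partial b=\Sigma$ has the sign of $b$, and $E$ is strictly convex in $\Pi$ at $b=0$. Thus $F>0$ for $U\neq0$, and $F$ is comparable with $|U|^2$ on the range \eqref{range}.

The functions $F$ and $N$ depend on the Lagrangian only through $[p(\bar\mu s)-\bar p]/(\bar\mu\bar n)$, regarded as a function of $s>0$. As $\bar\mu\to0$ this tends to $(s^{2\beta}-1)/(2\beta)$, locally uniformly with all its derivatives. The limit has constant $c_s^2=K=1/(2\beta-1)<1$, so that $\bar\kappa=0$ and $\bar\G=1-K$.

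In the limit model take $\bar\mu=\bar n=1$, $n=e^\psi$ and $\mu=e^{K\psi}$. A constant may be added to $p$ without changing $F$, so we may set $p=K\rho=K\mu n/(1+K)$. Then $KF_r=\mu\Gamma-1$, $r=n\Gamma-1$, $KY=n\Gamma-\rho-\bar p$ and $KZ=\bar\rho+p-\mu\Gamma$. Collecting powers of $\Gamma$ in $N=F_rY+rZ$ one finds
\be
\frac{K^2N}{\mu n}=(1-K)(\Gamma-1)^2+\frac{2\Gamma}{1+K}\left[K^2(\cosh\psi-1)-(\cosh K\psi-1)\right]\,.
\ee
The square bracket is positive for $\psi\neq0$, as its power series shows. So the limiting $N$ is positive for all $U\neq0$.

Now use Eq.~\eqref{N} near $U=0$ and uniform convergence away from it. If $\rho_0$ is close enough to $\rho_\Lambda$, there is a $\gamma>0$ such that $N\geq\gamma|U|^4$ on the range \eqref{range}, for all $\bar n$ near $n_0$.

Fix such an epoch, and take data with $d(1)\leq\epsilon$ and $H_0\ell_0\leq\epsilon\delta$. The time derivatives of $t^3H_T^2$ and $\bar n$ are bounded on the range \eqref{range}. Therefore $H_T$ and $\bar n$ stay near $H_0$ and $n_0$ on an interval whose length does not depend on $\epsilon$. On that interval Eq.~\eqref{energy} shows that $D$ is comparable with $\delta=O(\epsilon)$. For small $\epsilon$, Eqs.~\eqref{virial} and \eqref{Mbound} then give $-d\M/dt\geq\gamma\av VD^4/2$ and $\M=O(\ell_0\delta^3)$. These are incompatible once $t-1$ exceeds a fixed multiple of $H_0\ell_0/\delta$, which happens within the interval if $\epsilon$ is small.

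Hence, \emph{for $\beta>1$, any $R>1$, and any epoch with $\rho_0$ sufficiently close to $\rho_\Lambda$, there are constants $C$ and $\epsilon_0$ with the following property. No data with $d(1)\leq\epsilon_0$ and $H_0\ell_0\leq\epsilon_0\delta$ have a weak solution which stays in the range \eqref{range} for $1\leq t\leq1+CH_0\ell_0/\delta$.}

\section{\label{sec:stab}Stability at finite amplitude}

\subsection{Smooth solutions}

We shall now obtain a lower bound on the lifespan by the method of characteristics \cite{Lax,RS}. Consider the evolution system
\be\label{evol}
\begin{aligned}
e_0b-e_1a&=\omega a-H_Lb\,,&\qquad 2e_0H_T&=-S-3H_T^2\,,\\
e_0\Pi-e_1\Sigma&=\omega\Sigma-\Xi\,\Pi\,,& e_0\lambda&=H_L\,,
\end{aligned}
\ee
in which $\omega$, $H_L$ and $e^\nu$ stand for $-j/(2H_T)$, $(E-H_T^2)/(2H_T)$ and $1/(tH_T)$. The equations on the left imply $e_0j+e_1S=-\omega(E+S)-2(H_L+H_T)j$. Together with the commutator $[e_0,e_1]=(e_1\nu)e_0-H_Le_1$, this shows that the constraint $\mathcal C=e_1H_T-j/2$ obeys
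\be
e_0\mathcal C=-\left(3H_T+H_L+e_0\ln H_T\right)\mathcal C\,.
\ee
So $\mathcal C$ remains zero. For smooth solutions the first two laws of Eq.~\eqref{laws} imply the energy law, which is equivalent to Eq.~\eqref{E2}. A smooth solution of Eq.~\eqref{evol} with $\mathcal C=0$ initially thus solves all the field equations.

Introduce the velocity $v=-b/a$, the Riemann invariants and the characteristic velocities,
\be
R_\pm=\mathrm{artanh}\,v\pm\int\frac{d\mu}{\mu c_s}\,,\qquad v_\pm=\frac{v\pm c_s}{1\pm vc_s}\,,\qquad\text{for which}\quad\frac{\partial v_\pm}{\partial R_\pm}=\frac{(1-v^2)\,\G}{2(1\pm vc_s)^2}\,.
\ee
Near the FLRW solution, the equations on the left of Eq.~\eqref{evol} take the diagonal form
\be\label{diag}
L_\pm R_\pm=G_\pm(t,H_T,R_+,R_-)\,,\qquad L_\pm=\partial_t+e^\nu v_\pm e_1\,,
\ee
with smooth $G_\pm$. The full system is symmetric hyperbolic in the variables $(R_\pm,H_T,\lambda)$. A smooth solution therefore exists locally, and it persists as long as it stays in a compact range and its first derivatives remain bounded \cite{Majda}.

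Fix an interval $[1,t_1]$. Subtract the FLRW solution from Eq.~\eqref{diag} and from the equation for $H_T$, and integrate along the characteristics. Gronwall's inequality gives
\be\label{sup}
d(t)\leq C\,d(1)
\ee
for small $d(1)$ and for as long as the solution is smooth. The constant $C$ does not depend on $\ell_0$ or on the derivatives of the data.

To control the derivatives, choose functions $\chi_\pm(R_+,R_-)$ with $\partial\chi_\pm/\partial R_\mp=(\partial v_\pm/\partial R_\mp)/(v_\pm-v_\mp)$, and let $y_\pm=e^{\chi_\pm}e_1R_\pm$. Apply $e_1$ to Eq.~\eqref{diag}, and use $e_1H_T=j/2$ and $L_\pm R_\mp=G_\mp+e^\nu(v_\pm-v_\mp)e_1R_\mp$. The products $y_+y_-$ cancel, leaving
\be\label{riccati}
L_\pm y_\pm=-e^{\nu-\chi_\pm}\frac{\partial v_\pm}{\partial R_\pm}\,y_\pm^2+O(1+|y_+|+|y_-|)\,.
\ee
A bound on $y_\pm$ also bounds $\lambda_x$, since $\lambda_t$ is a smooth function of $t$, $H_T$ and $R_\pm$.

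Eq.~\eqref{riccati} shows that the solution remains smooth at least for a time proportional to $(1+\sup|y_\pm|)^{-1}$, with the supremum taken at $t=1$. Consider, for instance, the data
\be\label{data}
b=0\,,\qquad \Pi=n_0\left(1+\Delta\cos2\pi x\right)\,,\qquad H_T=H_0\,,\qquad e^\lambda=\ell_0\,,
\ee
with small $\Delta>0$. They satisfy the constraint, and have $d(1)=O(\Delta)$, $\delta=\Delta[1+O(\Delta)]/\sqrt2$ and $y_\pm=O(\delta/\ell_0)$. If $H_0\ell_0\leq\delta$, their solution is smooth and obeys Eq.~\eqref{sup} up to $t-1$ of order $H_0\ell_0/\delta$. Hence, \emph{the dependence of Eq.~\eqref{theta} on $\ell_0$ and $\delta$ is optimal}. At a given epoch, allowing weak solutions near the background lengthens the life of these perturbations by at most a constant factor.

\subsection{The stability criterion}

We say that the FLRW solution is \emph{stable at finite amplitude} on $[1,t_1]$ if for every $\epsilon>0$ there is an $\epsilon'>0$ with the following property. All smooth plane-symmetric data with $d(1)\leq\epsilon'$, whatever their period, have at least one plane-symmetric weak solution with $d(t)\leq\epsilon$ on $[1,t_1]$. The proof of Eq.~\eqref{sup} applies equally to the linearized equations. The linear version of this property thus holds for all $\beta>1/2$, in agreement with \cite{FA}.

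If $\alpha=\beta=1$ then $\G\equiv0$, and the quadratic term in Eq.~\eqref{riccati} is absent. The derivatives remain finite on $[1,t_1]$, however large they are initially. The solution is then smooth on the whole interval, and Eq.~\eqref{sup} gives stability.

In any other model, Eq.~\eqref{G} shows that $\G\neq0$ on the background at some time $t'\in[1,t_1)$. Choose $\epsilon$ below the value $\epsilon_0$ for that epoch, and small enough for Eq.~\eqref{energy} to apply on $[1,t_1]$. Given any $\epsilon'$, fix $\Delta$ in Eq.~\eqref{data} such that $d(1)\leq\epsilon'$, and let $\ell_0\to0$. By Eq.~\eqref{energy}, any weak solution with $d\leq\epsilon$ has $\E(t')$ bounded below by a positive constant and $\ell(t')=O(\ell_0)$.

The argument of Sec.~\ref{sec:small} uses the data only through the values of the Lipschitz functions $\E$ and $\ell$. It may therefore be started at $t'$, after a constant rescaling of $t$. For small $\ell_0$ it shows that such a solution cannot reach $t_1$.

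Hence, \emph{for any $\alpha>0$, $\beta>1/2$, any initial epoch and any $t_1>1$, the FLRW solution is stable at finite amplitude on $[1,t_1]$ if and only if $\alpha=\beta=1$.}

\section{\label{sec:conc}Conclusions}

We have extended the stability analysis of the family of Eq.~\eqref{L} from linear waves to weak solutions of the full Einstein and scalar field equations. At finite amplitude both exponents matter, through the coefficient $\G$ of Eq.~\eqref{G}, and only the Born-Infeld model is stable against plane perturbations of all wavelengths. In the other models, short waves have a lifespan of order $\ell/(|\G|c_s\delta)$, even among weak solutions. The reason is that wave breaking requires dissipation, which the Einstein equations do not allow when the only matter variable is $\phi$. The equivalence between these Lagrangians and perfect fluids therefore does not extend to flows with shocks. Describing that regime calls for additional degrees of freedom, such as those of a dissipative fluid or of a complex scalar field \cite{BR}.

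The lifespan bounds concern plane-symmetric solutions in areal coordinates which stay near the background or, at late times and for $\beta>1$, in an arbitrarily large prescribed range of states. The thresholds $\epsilon_0$ depend on the epoch and have not been computed. We have not excluded irregular continuations which leave these ranges or break the symmetry, although Sec.~\ref{sec:model} rules out piecewise smooth shocks of any strength and geometry when $\G$ has no zeros.

\end{document}
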